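\documentclass[aps,pre,12pt]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\etac}{\eta_{\rm C}}
\newcommand{\dS}{\Delta_{\rm tot}S}
\begin{document}
\title{Exact Range of Validity of the Global Linear-irreversible Principle, and the Means It Selects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global linear-irreversible principle sets the period of a heat cycle equal to $\bar{Q}^2/(\lambda\dS)$, where $\bar{Q}$ is a mean of the heats exchanged with two reservoirs. So far it has been a postulate, with the mean chosen by hand. In this letter, we determine when it is true and which means occur, for machines with nonlinear thermal contacts, arbitrary protocols and any ratio of reservoir temperatures. The principle is exact if and only if the Onsager coefficient of each contact has a logarithmic derivative between $0$ and $2$ at the working temperatures in use. The same condition is necessary and sufficient for the bounds $\etac/2$ and $\etac/(2-\etac)$ on the efficiency at maximum power. Exactly three analytic transfer laws give a temperature-independent mean for all contact sizes, and only two do so under every modulation of the contacts. For these two, we find all the resulting means, along with sharp bounds on the optimal performance. As an illustration, the $T^n$ law is shown to obey the principle precisely for $-1\le n\le 2$.
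\end{abstract}
\maketitle

{\it Introduction:}
A heat engine that delivers work at a finite rate falls short of the Carnot efficiency $\etac=1-\theta$, where $\theta=T_c/T_h$ is the ratio of the reservoir temperatures. Finite-time thermodynamics asks how much of this shortfall is independent of the design. Its best-known result is the Curzon-Ahlborn efficiency at maximum power (EMP), $\eta_{\rm CA}=1-\sqrt{\theta}$ \cite{CA}. The first two terms of its expansion in $\etac$ are shared by strongly coupled, symmetric machines \cite{Broeck,Esposito09}. Far from equilibrium, several models \cite{ChenYan,SS,Esposito10} place the EMP in the interval
\be
\frac{\etac}{2}\le\eta^*\le\frac{\etac}{2-\etac}.
\label{window}
\ee

Johal \cite{Johal} gathered these results under one postulate. If a cycle absorbs heat $Q_h$, rejects heat $Q_c$ and generates entropy $\dS=Q_c/T_c-Q_h/T_h$, its period is taken to be
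\be
\tau=\frac{\bar{Q}^2}{\lambda\,\dS},
\label{glip}
\ee
with $\lambda$ a constant and $\bar{Q}$ a mean of $Q_h$ and $Q_c$. Familiar means then return familiar efficiencies, and the scheme has been applied to other criteria and to coupled machines \cite{Singh,JohalRai}. Ref.~\cite{Johal} verified Eq.~(\ref{glip}) for two solvable cycles. It left open both the physical origin of the means and the nonlinear regime.

The reach of Eq.~(\ref{window}) is also unsettled. Wang and Tu \cite{WangTu} obtained it for linear contacts, and obtained one of the two bounds when the contacts are both sublinear or both superlinear. Their method gives no bound for engines of mixed type, which include the Curzon-Ahlborn engine itself. For general laws, the EMP is known through second order in $\etac$ \cite{Sheng15,Izumida}. Bounds at arbitrary power are known for low-dissipation engines \cite{Holubec,Ma} and for power-law dissipation \cite{Zhai}. In this letter, we show that Eqs.~(\ref{window}) and (\ref{glip}) are equivalent, and that one local condition on the contacts decides both. We then classify the means.

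We consider machines that satisfy the following assumptions.

(i) The heat current from reservoir $j=h,c$ into the working medium is $\alpha_j\phi_j$. Here $\alpha_j\ge0$ is the size of the contact, and
\be
\phi_j(T_j,u)=L_j(T_j,u)\left(\frac1u-\frac1{T_j}\right),\qquad
b_j\equiv\frac{\partial\ln L_j}{\partial\ln u},
\ee
where $u=u_j(t)>0$ is the temperature of the medium at that contact. The Onsager coefficient $L_j$ is any smooth positive function.

(ii) The pair $(\alpha_h,\alpha_c)$ may be varied at will within a compact set, called the {\it hardware}, on which neither size vanishes identically. A single point describes fixed contacts. Two points on the axes describe the usual four-step cycle.

(iii) Adiabatic changes take no time. A cycle is any protocol that obeys the Clausius inequality, $\oint\sum_j(\alpha_j\phi_j/u_j)\,dt\le0$.

Let $q_j=Q_j/\tau$. For $\nu>\theta$, let $q(\nu)$ be the supremum of $q_h$ over cycles with $Q_c\le\nu Q_h$. Then $Q_h/q(\nu)$ is the least time needed to convert $Q_h$ at efficiency $\eta=1-\nu$, any surplus work being dumped in the cold reservoir. By a {\it mean} we understand $\bar{Q}=Q_h\,m(\nu)$, with $m(1)=1$, which is nondecreasing in both heats. Thus $m$ is nondecreasing and $m/\nu$ is nonincreasing. Applied to the least time, Eq.~(\ref{glip}) reads
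\be
q(\nu)=\frac{\lambda}{T_c}\,\frac{\nu-\theta}{m(\nu)^2}.
\label{qm}
\ee

{\it Optimal cycles:}
We first maximize $\Pi_\gamma=\gamma q_h-q_c$ for $\gamma>\theta$. The power corresponds to $\gamma=1$, and the ecological criterion \cite{Angulo} to $\gamma=(1+\theta)/2$. We use the multiplier method of averaged optimization \cite{Rozonoer,Amelkin}. Define
\be
G_j(u,\mu)=\phi_j\left(1-\frac{\mu}{u}\right)
=\frac{L_j}{T_ju^2}\,(T_j-u)(u-\mu),
\ee
which is positive only for $u$ between $T_j$ and $\mu$. Let $G_j^*(\mu)$ be its maximum over $u$. We call the maximizers {\it operating temperatures}, where $\mu<T_h$ for the hot contact and $\mu>T_c$ for the cold one. By assumption (iii), every cycle satisfies
\be
\Pi_\gamma\le D(\mu)\equiv\max_{\rm hardware}
\left[\alpha_h\gamma\,G_h^*(\mu/\gamma)+\alpha_cG_c^*(\mu)\right],
\qquad T_c\le\mu\le\gamma T_h .
\label{dual}
\ee
Each $G_j^*$ is convex and vanishes quadratically at $T_j$. On moving inward from either end of the interval, one term therefore falls linearly while the other rises only quadratically. So $D$ has its minimum at an interior point $\mu_*$.

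Now, $D$ is a maximum of linear functions of $\mu$, one for each setting of the sizes and temperatures. The slope of each is minus the entropy influx of that setting. At $\mu_*$, there is thus a maximizing setting with zero influx, or two with influxes of opposite sign. Alternating between them gives a cycle with $\Pi_\gamma=D(\mu_*)$. Hence optimal cycles exist. Each of them saturates the Clausius inequality, and uses only operating temperatures, for $\mu_*/\gamma$ at the hot contact and for $\mu_*$ at the cold one. Its heat ratio is
\be
\nu=\bar{u}_c/\bar{u}_h,
\label{ratio}
\ee
where the bars denote averages weighted by the entropy transferred.

At an operating temperature, $\partial\ln G_j/\partial u=0$, or
\be
b_j=\frac{T_j}{T_j-u}-\frac{\mu}{u-\mu}.
\label{station}
\ee
The right side increases strictly with $u$ between $T_j$ and $\mu$. It equals $0$, $1$ and $2$ at the harmonic, geometric and arithmetic means of $T_j$ and $\mu$, respectively. Writing $H$ and $A$ for the harmonic and arithmetic means, we have
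\be
0\le b_j\le2\quad\Longleftrightarrow\quad H(T_j,\mu)\le u\le A(T_j,\mu).
\label{local}
\ee

{\it Optimal power output:}
Our main result is that, for any pair of transfer laws, the following three statements are equivalent.

${\rm S_1}$) At every operating temperature of either contact, $0\le b_j\le2$.

${\rm S_2}$) For every hardware and all $T_h>T_c$, Eq.~(\ref{qm}) holds exactly for $\theta<\nu\le1$, with some mean and some $\lambda$. Both may depend on the hardware and the temperatures.

${\rm S_3}$) For every hardware and all $T_h>T_c$, every cycle of maximum power obeys Eq.~(\ref{window}).

In terms of the ordinary conductance $\phi_j/(T_j-u)$, ${\rm S_1}$ says that it rises no faster than $u$ and falls no faster than $1/u$. Laws with $b_h,b_c>0$ are of the mixed type left open in Ref.~\cite{WangTu}.

First, assume ${\rm S_1}$. Eqs.~(\ref{ratio}) and (\ref{local}) give
\bea
\nu&\le&\frac{A(T_c,\mu_*)}{H(T_h,\mu_*/\gamma)}
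=\frac14\left(\gamma+\theta+\frac{\gamma T_c}{\mu_*}+\frac{\mu_*}{T_h}\right),\\
\frac1\nu&\le&\frac{A(T_h,\mu_*/\gamma)}{H(T_c,\mu_*)}
=\frac14\left(\frac1\gamma+\frac1\theta+\frac{T_h}{\mu_*}+\frac{\mu_*}{\gamma T_c}\right).
\eea
Each right side is convex in $\mu_*$, and takes equal values at $\mu_*=T_c$ and $\mu_*=\gamma T_h$. Bounding it by that value, we obtain
\be
H(\gamma,\theta)\le\nu\le A(\gamma,\theta).
\label{global}
\ee
This holds for every maximizer of $(\gamma-\nu)q(\nu)$, even one that cycles only approach. Indeed, adding the optimality inequalities for two values of $\gamma$ shows that the maximizers are nondecreasing in $\gamma$. So any maximizer lies between the ratios of optimal cycles for neighboring values of $\gamma$, and the bounds are continuous in $\gamma$.

Two cycles run in succession form a cycle. Hence the least time $1/q(\nu)$ is convex, as well as nonincreasing. Let Eq.~(\ref{qm}) define $m$, with $\lambda$ fixed by $m(1)=1$. Then $m$ is locally Lipschitz, and it suffices to examine its derivative where this exists. If $q'(\nu)>0$, the tangent to $1/q$ shows that $\nu$ is a maximizer for $\gamma=\nu+q/q'$. Therefore
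\be
\frac{2\nu m'}{m}=\frac{\nu}{\nu-\theta}-\frac{\nu}{\gamma-\nu}.
\label{elast}
\ee
The right side decreases with $\nu$, and equals $2$ and $0$ at the two ends of the interval (\ref{global}). If instead $q'(\nu)=0$, then $q$ has reached its largest value. So $\nu$ is at least as large as every optimal ratio, and $\gamma\to\infty$ in Eq.~(\ref{global}) gives $\nu\ge2\theta$. In that case $2\nu m'/m=\nu/(\nu-\theta)$, which again lies in $[0,2]$. Thus $0\le\nu m'/m\le1$ almost everywhere, which proves ${\rm S_2}$.

Next, assume ${\rm S_2}$, and put $P=(1-\nu)q$ and $f=(1-\nu)(\nu-\theta)$. Then $P/f$ is nonincreasing, while $P\nu^2/f$ is nondecreasing. The function $f$ has its only peak at $A(1,\theta)$, and $f/\nu^2$ has its only peak at $H(1,\theta)$. So $P$ increases strictly below $H(1,\theta)$ and decreases strictly above $A(1,\theta)$. This is ${\rm S_3}$.

The same argument controls the efficiency at lower power. Let $P^*=P(\nu^*)$ be the maximum. We have $P/P^*\ge f/\max f$ for $\nu\le\nu^*$, and $P/P^*\le(f/\nu^2)/\max(f/\nu^2)$ for $\nu\le H(1,\theta)$. Hence the best efficiency at a power of at least $(1-\delta^2)P^*$, with $0\le\delta<1$, satisfies
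\be
\frac{1+\delta}{2}\,\etac\le\eta_{\max}\le\frac{(1+\delta)\,\etac}{2-(1-\delta)\etac}.
\label{anypower}
\ee
These are the bounds found for low-dissipation engines \cite{Holubec,Ma}. They are now seen to hold for all laws obeying ${\rm S_1}$, under any protocol.

Finally, suppose that ${\rm S_1}$ fails. We need the fact that operating temperatures are nondecreasing in $\mu$. To see it, write $G_j=s(u)(u-\mu)$ with $s=\phi_j/u$. Let $u$ and $u'$ be operating temperatures for $\mu$ and $\mu'$, with $\mu'$ the farther from $T_j$. Adding the two optimality inequalities gives $|s(u')|\ge|s(u)|$. If $u'$ were nearer to $T_j$ than $u$, it would then outperform $u$ at $\mu$, which is impossible.

Let the violation occur at the hot contact, at an operating temperature $u_0$ for $\mu_0$. Take $\gamma=1$ and fixed sizes, with $\alpha_h=1$ and $\alpha_c\to\infty$. Since $\alpha_cG_c^*(\mu_*)\le D(T_c)=G_h^*(T_c)$, both $\mu_*$ and $\bar{u}_c$ tend to $T_c$ from above. If $b_h<0$, choose $T_c$ slightly below $\mu_0$. For large $\alpha_c$, we then have $\bar{u}_h\le u_0<H(T_h,T_c)$, so that $\nu>(1+\theta)/2$. If $b_h>2$, choose $T_c=\mu_0$. Then $\bar{u}_h\ge u_0>A(T_h,T_c)$, so that $\nu<2\theta/(1+\theta)$ for large $\alpha_c$. Either way ${\rm S_3}$ fails. A violation at the cold contact is treated in the same manner, with $\alpha_h\to\infty$ and $T_h$ at or slightly above $\mu_0$. This completes the proof.

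{\it Temperature-independent means:}
The means used in Ref.~\cite{Johal} do not depend on the reservoir temperatures, which is a stronger property than ${\rm S_2}$. Let the $L_j$ be real-analytic. We ask that, for every pair of fixed sizes, Eq.~(\ref{qm}) hold from the Carnot point up to maximum power, with $m$ independent of $T_h$ and $T_c$. Our second result is that this happens if and only if both contacts follow the same one of the three laws
\be
{\rm I}:\ \phi_j=k_j\left(\frac1u-\frac1{T_j}\right),\qquad
{\rm II}:\ \phi_j=k_j(T_j-u),\qquad
{\rm III}:\ \phi_j=k_ju\,(T_j-u).
\label{laws}
\ee
The $k_j$ are constants, except that in law II they may depend on $T_j$. These laws have $b_j=0,1,2$, the two ends and the midpoint of the range in ${\rm S_1}$.

Sufficiency is quickly checked. For constant $b_j$, Eq.~(\ref{station}) has a single root. All optimal cycles for a given $\gamma$ thus have the same constant $u_h$ and $u_c$, and these vary continuously with $\gamma$. Put $a_j=k_j\alpha_j$ and $\sigma=\dS/\tau$. Eliminating the $u_j$ with the help of $q_h/u_h=q_c/u_c$, we find
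\bea
{\rm I}:\quad\sigma&=&\frac{q_h^2}{a_h}+\frac{q_c^2}{a_c},\label{sI}\\
{\rm II}:\quad\sigma&=&\left(\frac1{a_h}+\frac1{a_c}\right)\frac{q_hq_c}{T_hT_c},\label{sII}\\
{\rm III}:\quad\sigma&=&\frac{(a_hq_h+a_cq_c)^2}{a_ha_cT_hT_c\,(a_hT_h+a_cT_c)}.\label{sIII}
\eea
These are Eq.~(\ref{glip}) with a weighted quadratic mean, the geometric mean and a weighted arithmetic mean. The three engines are themselves known \cite{CA,DeVos,Apertet,Sheng14}, the last in the guise of an engine with Joule heating. What we add is that there are no others.

To prove this, set $\alpha_h=1$ and $\alpha_c=1/z$. When $\mu$ is near $T_j$, $G_j$ is strictly concave between them, with its peak close to the midpoint. So the optimal cycles are steady in an interval of $\nu$ above $\theta$, and this interval does not shrink as $z\to0$. There, $q$ is the analytic solution of
\be
q=\phi_h(T_h,u_h),\qquad z\nu q=-\phi_c(T_c,\nu u_h).
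\label{steady}
\ee
By hypothesis, $\partial_\nu\ln[q/(\nu-\theta)]=-2m'/m$ is independent of $T_h$ and $T_c$ for every $z>0$. The same must hold for each of its Taylor coefficients in $z$. Write $\ell_j=L_j(T_j,T_j)$. The second equation in (\ref{steady}) gives $u_h=T_c/\nu+zqT_c^2/\ell_c+{\cal O}(z^2)$, whence
\be
\ln\frac{q}{\nu-\theta}=\ln\frac{L_h(T_h,T_c/\nu)}{T_c}
+z\,\frac{T_c^2}{\ell_c}\,\partial_u\phi_h(T_h,T_c/\nu)+{\cal O}(z^2).
\ee

At order $z^0$, the exponent $b_h(T_h,T_c/\nu)$ must not change with $T_h$ and $T_c$ at fixed $\nu$. It is therefore constant on an open set, and by analyticity $L_h=\ell_h\,(u/T_h)^{b}$ everywhere, with a constant $b$. The coefficient of $z$ then becomes $\kappa[(b-1)\nu^{2-b}-b\theta\nu^{1-b}]$, where $\kappa=\theta^b\ell_h/\ell_c$. Its derivative with respect to $\nu$ is
\be
(b-1)\,\nu^{-b}\left[(2-b)\kappa\,\nu+b\,\theta\kappa\right].
\ee
Unless $b=1$, both $(2-b)\kappa$ and $b\theta\kappa$ must be constants. This leaves only two further cases: $b=0$, with $\ell_h$ and $\ell_c$ constant, and $b=2$, with $\ell_j\propto T_j^3$ for both contacts. The steady equations are symmetric under the exchange of $h$ and $c$, with $\nu\to1/\nu$ and $\theta\to1/\theta$. So the same alternatives hold for $b_c$. In particular, the exponents $0$ and $2$ cannot be paired.

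It remains to rule out pairing the exponent $1$ with $0$ or $2$. By symmetry, take $b_h=1$. With $y=z\nu qT_c/\ell_c$, the cold contact has $u_c/T_c=1+y+(1-b_c)y^2+{\cal O}(y^3)$. Inserting this in $q=\ell_h(T_h-u_c/\nu)/T_h^2$, and putting $g=\theta^2\ell_h/\ell_c$, we get
\be
\ln\frac{q}{\nu-\theta}=\ln\frac{\ell_h}{\nu T_h(1+gz)}
+(b_c-1)\,\frac{g^2}{\theta}\,(\nu-\theta)\,z^2+{\cal O}(z^3).
\ee
So $(b_c-1)g^2/\theta$ must be constant. But the restrictions on the $\ell_j$ found above give $g^2/\theta\propto\theta^3$ for $b_c=0$, and $g^2/\theta\propto\theta^{-3}$ for $b_c=2$. Hence $b_c=1$, and only the laws (\ref{laws}) remain.

{\it Modulated contacts:}
We now admit arbitrary hardware. For the three laws, the optimal temperatures are constant, so Eqs.~(\ref{sI})--(\ref{sIII}) apply with the time averages of $(a_h,a_c)$. These averages range over the convex hull ${\cal K}$ of the allowed pairs. For law II, the best point of ${\cal K}$ does not depend on $\nu$, and the geometric mean persists for every hardware.

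Law III loses its temperature independence already in the four-step cycle. With $a_h=p$ and $a_c=1-p$, Eq.~(\ref{sIII}) gives
\be
q=T_h^2(\nu-\theta)\,\max_p\frac{p(1-p)[p+(1-p)\theta]}{[p+(1-p)\nu]^2}.
\ee
Wherever $m'$ exists, $m'/m=(1-p)/[p+(1-p)\nu]$ at the optimal $p$. So this $p$ would have to be independent of $\theta$. However, $\theta$ enters the stationarity condition for $p$ only through the term $(1-\theta)/[p+(1-p)\theta]$, which is strictly decreasing in $\theta$.

For law I, entropy is generated at a rate of at least $\sum_j(\alpha_j\phi_j)^2/a_j$. The Cauchy-Schwarz inequality then gives, for every cycle,
\be
\tau\,\dS\ge\frac{\bar{Q}^2}{\lambda}\equiv
\min_{(a_h,a_c)\in{\cal K}}\left(\frac{Q_h^2}{a_h}+\frac{Q_c^2}{a_c}\right).
\label{budget}
\ee
Equality is reached with constant $u_j$ and the minimizing average sizes. This applies to refrigerators as well. Thus exactly two laws, I and II, give a temperature-independent mean for every hardware. Eq.~(\ref{budget}) also supplies the physical meaning of the mean: it records the best way of sharing the available conductance between the contacts.

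Our third result is that Eq.~(\ref{budget}) produces precisely those means for which
\be
m(\nu)\ \text{is convex},\qquad m(\sqrt{x})^2\ \text{is concave},\qquad
0<\omega\equiv1-m'(1)<1.
\label{class}
\ee
Such functions are known in convex optimization as subquadratic norms \cite{Bach}, and we adapt the argument used there. The function minimized in Eq.~(\ref{budget}) is jointly convex in the heats and the sizes. So $\bar{Q}^2$ is convex, and by homogeneity so is $\bar{Q}$. Being a minimum of linear functions of $(Q_h^2,Q_c^2)$, $\bar{Q}^2$ is concave in these variables. At $\nu=1$, $m$ lies between a supporting line and a weighted quadratic mean that touches it. It is therefore differentiable there, with $\omega=a_c/(a_h+a_c)$ at the minimizing sizes.

Conversely, let a mean on $0<\nu\le1$ satisfy Eq.~(\ref{class}). Continue it to $\nu>1$ as $\sqrt{\omega+(1-\omega)\nu^2}$, which preserves both curvature conditions. Take as hardware all pairs for which $\sum_jQ_j^2/a_j\ge\bar{Q}^2$ at all positive heats. This set is closed, and it is bounded because $m(0)\ge\omega>0$ and $\omega<1$. By concavity, $\bar{Q}^2$ equals the minimum of $\sum_jQ_j^2/a_j$ over the set. Further, the convex function $\bar{Q}$ is a maximum of linear forms $\sum_jy_jQ_j$ with $y_j\ge0$. By the Cauchy-Schwarz inequality, the condition on the sizes amounts to $\sum_ja_jy_j^2\le1$ for each such form. The set is thus convex and coincides with ${\cal K}$, which proves the claim.

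For example, the power mean $[(Q_h^r+Q_c^r)/2]^{1/r}$ of Ref.~\cite{Johal} satisfies Eq.~(\ref{class}) exactly when $1\le r\le2$. It arises from the budget $a_h^s+a_c^s\le1$, with $r=2s/(s+1)$ and $s\ge1$, fixed contacts being the limit $s\to\infty$. So laws I and II realize the orders $1\le r\le2$ and $r=0$, and no others.

{\it Optimal performance with linear contacts:}
The class (\ref{class}) obeys much tighter bounds than Eq.~(\ref{window}). Let $m_1=\omega+(1-\omega)\nu$ and $m_2=\sqrt{\omega+(1-\omega)\nu^2}$. These belong to the four-step cycle and to fixed contacts, respectively. For $\nu<1$, convexity gives $m\ge m_1$ and $m'\le m_1'$. Concavity in $\nu^2$ gives $m\le m_2$ and $mm'\ge m_2m_2'$. Hence
\be
\frac{m_2'}{m_2}\le\frac{m'}{m}\le\frac{m_1'}{m_1}.
\label{compare}
\ee
Consider a target function $(x_2-\nu)(\nu-x_1)/m^2$, with $0\le x_1<x_2\le1$. For $m=m_i$, the substitution $t=(\nu-x_1)/(x_2-\nu)$ makes its reciprocal proportional to $m_i(x_1)^2/t+m_i(x_2)^2\,t+{\rm const}$. So it has a single peak, at
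\be
\nu_i=\frac{x_1m_i(x_2)+x_2m_i(x_1)}{m_i(x_1)+m_i(x_2)}.
\ee
By Eq.~(\ref{compare}), $m_1/m$ is nondecreasing and $m_2/m$ is nonincreasing. The optimum for any mean in the class therefore lies in $[\nu_1,\nu_2]$, and both ends are attained.

The power corresponds to $(x_1,x_2)=(\theta,1)$, which yields
\be
\frac{\etac}{1+\sqrt{\omega+(1-\omega)\theta^2}}\le\eta^*\le\frac{\etac}{2-(1-\omega)\etac}.
\label{sharp}
\ee
The ecological criterion corresponds to $(\theta,(1+\theta)/2)$, and the cooling power to $(0,\theta)$. For these criteria, the arithmetic-mean formulas of Ref.~\cite{Johal} thus become sharp bounds over all hardware with the given $\omega$. They bound the efficiency from above and the coefficient of performance from below.

If the allowed pairs $(a_h,a_c)$ are symmetric under exchange, then $\omega=1/2$. The upper bound in Eq.~(\ref{sharp}) is then the Schmiedl-Seifert value $2\etac/(4-\etac)$ \cite{SS}. Both bounds begin as $\etac/2+\etac^2/8$, and their third-order coefficients are $0$ and $1/32$. At $\theta=1/2$, they confine the EMP to about $[0.279,0.286]$, whereas Eq.~(\ref{window}) allows $[0.250,0.333]$.

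{\it An illustration:}
Consider the law $\phi=k(T^n-u^n)/n$ at both contacts \cite{DeVos,ChenYan}, with the logarithmic limit understood at $n=0$. Putting $u=Te^{2x}$, we find
\be
b=\frac{n+1}{2}+\frac{n\coth nx-\coth x}{2}.
\ee
Its derivative with respect to $x$ is $(\sinh^{-2}x-n^2\sinh^{-2}nx)/2$, which does not change sign. So $b$ runs monotonically from $1$ to $n$ if $n\ge0$, and from $n+1$ to $0$ if $n\le0$. Thus ${\rm S_1}$ holds for $-1\le n\le2$. For $n<-1$, it fails because $b<0$ everywhere. For $n>2$, we have $b>1$, so by Eq.~(\ref{station}) the cold operating temperatures exceed $\sqrt{T_c\mu}$. They grow without bound with $\mu$, and $b$ eventually exceeds $2$.

Hence the principle and the bounds (\ref{window}) and (\ref{anypower}) hold for all hardware and temperatures precisely when $-1\le n\le2$. The exponents of the two contacts may even differ within this range. The Stefan-Boltzmann law, $n=4$, has $b=5/2$ at $u=T$, and violates ${\rm S_1}$ arbitrarily close to equilibrium.

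{\it Concluding remarks and outlook:}
For machines limited by their thermal contacts, the global linear-irreversible principle has been turned into a theorem with a necessary and sufficient condition. Despite its name, it does not require linear response. It requires only that each operating temperature lie between a harmonic and an arithmetic mean, and it carries the same information as the bounds (\ref{window}). Temperature independence of the mean is far more restrictive. The two laws examined in Ref.~\cite{Johal} turn out to be the only ones that retain it for every hardware.

We have assumed a well-defined temperature at each contact, instantaneous adiabatic steps and no heat leak. Also, the classification (\ref{laws}) concerns laws that work for all contact sizes, and does not exclude coincidences at specially tuned sizes. The inequality (\ref{budget}) never used the constancy of the reservoir temperatures. It therefore holds for a finite source and sink too, with $\dS$ their total entropy change. Whether it can always be saturated there, and what replaces ${\rm S_1}$ when the working medium has no temperature, remain open.

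\end{document}
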